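# A short proof of the large deviation principle for Gibbs ensembles of the Toda chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet and Memin proved that the spectral measure of the Toda Lax matrix under a generalized Gibbs ensemble satisfies a large deviation principle, and that the rate function has a unique minimizer, given by Spohn's formula. We give a short proof under the same hypotheses. One estimate on partition functions identifies the free energy, the implicit function theorem shows that it is smooth, and the Gärtner–Ellis theorem finishes the proof. All potentials and all pressure profiles are treated at once.

## 1. Introduction

### The theorem

Call $W:\mathbb R\to\mathbb R$ *admissible* if it is continuous and, for some integer $k\ge1$,
$$\lim_{|x|\to\infty}W(x)/x^{2k}=c\in(0,\infty).$$
For $W=x^2/2+V$ this is exactly the hypothesis on $V$ in [GM, Theorem 1.1]. Bounded $V$ is included in the case $k=1$. Adding a function in $C_b=C_b(\mathbb R)$ preserves admissibility.

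For $N>2k$, let $L=L(a,b)$ be the symmetric $N\times N$ matrix with
$$L_{ii}=a_i\in\mathbb R,\qquad L_{i,i+1}=L_{i+1,i}=b_i\ge0\qquad(\text{indices mod }N),$$
and all other entries zero. Let $\hat\mu_N$ be the empirical measure of its eigenvalues. Define measures on $[0,\infty)$ by
$$m_p(db)=\frac{2}{\Gamma(p)}\,b^{2p-1}\,db\quad(p>0),\qquad m_0=\delta_0 .$$
The Gibbs ensemble with pressures $\mathbf p\in[0,\infty)^N$ is the probability measure
$$\mathbb P_{\mathbf p,W}=\frac1{Z(\mathbf p,W)}\,e^{-\operatorname{Tr}W(L)}\prod_{i=1}^N\frac{da_i}{\sqrt{2\pi}}\,m_{p_i}(db_i).$$
When all $p_i=P>0$, the substitution $b_i=e^{-r_i/2}$ turns it into the Toda ensemble $\mathbb T_N^{V,P}$ of [GM]. Setting $p_i=0$ cuts the bond $(i,i+1)$.

Give $\mathcal P(\mathbb R)$ the weak topology, and write $\mu(f)=\int f\,d\mu$. For $P\ge0$ put
$$\Phi_{P,W}(\mu)=\int W\,d\mu-P\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\int\log\frac{d\mu}{dx}\,d\mu,$$
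with the value $+\infty$ unless $\mu$ has a density and the three integrals converge absolutely. Let $G(P,W)=-\inf\Phi_{P,W}$.

**Theorem.** *Let $W$ be admissible. For each $P\ge0$, the functional $\Phi_{P,W}$ has a unique minimizer $\mu_P$. For $f\in C_b$ the map $P\mapsto\mu_P(f)$ is $C^\infty$, and*
$$\nu_P(f)=\partial_P\big(P\mu_P(f)\big)$$
*defines a probability measure $\nu_P$.*

*Let $\sigma:[0,1]\to[0,\infty)$ be bounded and Riemann integrable, and let $p_i=\sigma(i/N)$. Under $\mathbb P_{\mathbf p,W}$ the following hold.*

1. *$\hat\mu_N$ satisfies a large deviation principle (LDP) at speed $N$ with the good convex rate function $I(\nu)=\sup_{f\in C_b}\{\nu(f)-\Lambda(f)\}$, where*
$$\Lambda(f)=\int_0^1\partial_P\big[PG(P,W-f)-PG(P,W)\big]_{P=\sigma(s)}\,ds.\tag{1}$$
2. *The unique minimizer of $I$ is $\nu_\sigma=\int_0^1\nu_{\sigma(s)}\,ds$.*
3. *For any bounded metric $d$ inducing the weak topology, $d(\hat\mu_N,\nu_\sigma)\to0$ almost surely and in $L^1$.*

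The case $\sigma\equiv P$ gives Theorems 1.1 and 1.2 of [GM]. General $\sigma$ gives their Theorem 1.3, with the profile normalized as a pressure.

### Previous work

Spohn [S] found the formula for $\nu_P$ for polynomial potentials, using transfer operators and a comparison with the Dumitriu–Edelman matrices [DE]. Mazzuca [M] proved the quadratic case by moments.

The general theorem is due to Guionnet and Memin [GM], and to my knowledge theirs is the only earlier proof in this generality. It uses:

- two subadditivity proofs of a weak LDP, for independent and for dependent entries;
- exponential approximations of the Dumitriu–Edelman matrix;
- the LDP for high-temperature $\beta$-ensembles [GZ];
- a study of how the set of minimizers depends on $P$, with a continuous selection of minimizers.

Bounded and unbounded $V$ are treated separately there, and the details for profiles are left to the reader.

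Mazzuca and Memin later proved analogous results for the Ablowitz–Ladik lattice [MM1] and developed the transfer operator method for polynomial potentials [MM2]. Grava, Guionnet, Kozlowski and Little [GGKL] prove an LDP by separation of variables at fixed total stretch, analysing an eigenvalue density that involves determinants of hyperelliptic integrals. They obtain a closed form for the rate function, which is not part of the theorem above.

### What is new

The contribution is the proof, which needs none of the four ingredients listed above. It rests on two observations.

**One estimate does all the matrix analysis.** The function $N^{-1}\log Z(\mathbf p,W)$ is uniformly continuous for the distance $N^{-1}\|\mathbf p-\mathbf q\|_1$, uniformly in $N$ and down to zero pressure (Lemma 1). Opening the ring, cutting it into blocks and freezing a varying pressure are all small changes for this distance.

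**Smoothness gives both the LDP and uniqueness.** After mapping the line to a circle, the linearized mean-field equation is an injective operator of the form identity plus compact. So $G$ is jointly smooth in the pressure and the potential. The LDP and uniqueness at every pressure follow, and Spohn's formula becomes the equality of two mixed partial derivatives.

The comparison with [DE] is Spohn's idea. The coupling $b'=\sqrt{b^2+y^2}$, inequality (T3) below and the use of blocks come from [GM], where the coupling is used for bounded $V$. Parts (a) and (b) of Proposition 3 are known [GZ, GM] and are reproved here. Compactifying a log-gas is a standard device, see [H], and identity (9) appears for the circular ensemble in [HL].

### Results used

Besides textbook analysis (Schatten norms, Schauder's fixed point theorem, the Fredholm alternative, the implicit function theorem), we use two results.

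**Dumitriu–Edelman** [DE, Theorem 2.12]. *Let $\beta>0$. Let $L$ have independent entries $a_i\sim N(0,1)$ and $\sqrt2\,b_i\sim\chi_{\beta(N-i)}$ for $i<N$, with $b_N=0$. Then its eigenvalues have joint density proportional to $\prod_{i<j}|x_i-x_j|^\beta e^{-\sum x_i^2/2}$.*

**Gärtner–Ellis** [DZ, Corollary 4.6.14]. *Let $\xi_N$ be an exponentially tight sequence of random elements of $\mathcal P(\mathbb R)$. Suppose that $\Lambda(f)=\lim N^{-1}\log\mathbb E\,e^{N\xi_N(f)}$ exists and is finite for all $f\in C_b$, and that $t\mapsto\Lambda(f+th)$ is differentiable for all $f,h\in C_b$. Then $\xi_N$ satisfies an LDP at speed $N$ with the good convex rate function $\nu\mapsto\sup_f\{\nu(f)-\Lambda(f)\}$.*

This is the cited corollary for the space of finite signed measures with dual $C_b$, restricted to the closed subset $\mathcal P(\mathbb R)$ by [DZ, Lemma 4.1.5].

## 2. The free energy of the chain

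Fix an admissible $W$ and $R>0$. Constants $C$ depend only on $W$ and $R$, and constants $C_\varepsilon$ may also depend on $\varepsilon$.

**Lemma 1.** *For all $N>2k$, all $\mathbf p,\mathbf q\in[0,R]^N$ and all $\varepsilon>0$,*
$$|\log Z(\mathbf p,W)|\le CN,\tag{2}$$
$$|\log Z(\mathbf q,W)-\log Z(\mathbf p,W)|\le\varepsilon N+C_\varepsilon\|\mathbf q-\mathbf p\|_1.\tag{3}$$

We first record five elementary facts. Write $T(L)=\operatorname{Tr}L^{2k}$, so that $T^{1/2k}$ is the Schatten $2k$-norm.

**(T1)** $\sum_i(a_i^{2k}+b_i^{2k})\le T(L)\le3^{2k}\sum_i(a_i^{2k}+b_i^{2k})$.

The lower bound follows from Jensen's inequality $(L^{2k})_{ii}\ge((L^2)_{ii})^k$. For the upper bound, write $L$ as the sum of a diagonal matrix and two weighted cyclic shifts, and use the triangle inequality.

**(T2)** $T(L)$ is nondecreasing in each $b_i\ge0$.

Indeed, $T$ is a convex function of $b_i\in\mathbb R$. It is also even, since a closed walk of length $2k<N$ on the $N$-cycle crosses each bond an even number of times.

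**(T3)** For $g\in C_c^1(\mathbb R)$ and symmetric $H$, $\;|\operatorname{Tr}g(L+H)-\operatorname{Tr}g(L)|\le\|g'\|_\infty\sum_{i,j}|H_{ij}|$.

Indeed, $\frac d{dt}\operatorname{Tr}g(L+tH)=\operatorname{Tr}(g'(L+tH)H)$, and the entries of $g'(L+tH)$ are bounded by $\|g'\|_\infty$.

**(M1)** The image of $m_p\otimes m_q$ under $(b,y)\mapsto\sqrt{b^2+y^2}$ is $m_{p+q}$.

In the variable $s=b^2$ we have $m_p=s^{p-1}ds/\Gamma(p)$, so this is Euler's beta integral. It is trivial if $p$ or $q$ is zero.

**(M2)** For fixed $A>0$ and $B\in\mathbb R$, $\;\log\int e^{-Ay^{2k}+By}\,m_p(dy)=O(p)$ uniformly for $p\in[0,R]$.

We have $\int e^{-y^2}dm_p=1$, and $e^{-Ay^{2k}+By}-e^{-y^2}$ is $O(y)$ at zero and decays rapidly at infinity. So the integral is $1+O(1/\Gamma(p))=1+O(p)$. It is also positive and continuous in $p$.

*Proof of Lemma 1.* Since $\frac c2x^{2k}-C\le W\le2cx^{2k}+C$, the bound (2) follows from (T1) and (M2).

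By Hölder's inequality, $\varphi(s)=\log Z(\mathbf p,W+sx^{2k})$ is convex. Applying (2) to the admissible potentials $W$ and $W\pm\frac c2x^{2k}$ bounds its difference quotients:
$$|\varphi(s)-\varphi(0)|\le CN|s|\qquad(|s|\le c/2).\tag{4}$$

To prove (3), we may assume $\varepsilon\le c/6$. We may also assume $q_i\ge p_i$ for all $i$, by comparing both vectors with their coordinatewise minimum.

Introduce variables $y_i$ with measures $m_{q_i-p_i}$, and set $b_i'=\sqrt{b_i^2+y_i^2}$ and $L'=L(a,b')$. Put $\Delta=\operatorname{Tr}W(L')-\operatorname{Tr}W(L)$. By (M1),
$$Z(\mathbf q,W)=\int e^{-\operatorname{Tr}W(L)-\Delta}\prod_i\frac{da_i}{\sqrt{2\pi}}\,m_{p_i}(db_i)\,m_{q_i-p_i}(dy_i).\tag{5}$$

Write $T=T(L)$, $T'=T(L')$ and $Y=\sum y_i^{2k}$. By (T2) and (T1), $T'\ge\max(T,Y)$. Since $0\le b_i'-b_i\le y_i$, the triangle inequality and (T1) give $(T')^{1/2k}\le T^{1/2k}+3Y^{1/2k}$. Hence
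$$(c-\varepsilon)T'\ge(c-2\varepsilon)T+\varepsilon Y,\qquad(c+\varepsilon)T'\le(c+2\varepsilon)T+C_\varepsilon Y.$$

The continuous function $(W-cx^{2k})/(1+x^{2k})$ vanishes at infinity. So there is $g\in C_c^1$ with $|W-cx^{2k}-g|\le\varepsilon(1+x^{2k})$, and (T3) gives
$$|\Delta-c(T'-T)|\le\varepsilon(2N+T+T')+C_\varepsilon\sum_iy_i.$$
Combining the last two displays,
$$-3\varepsilon T-2\varepsilon N+\sum_i(\varepsilon y_i^{2k}-C_\varepsilon y_i)\ \le\ \Delta\ \le\ 3\varepsilon T+2\varepsilon N+C_\varepsilon\sum_i(y_i^{2k}+y_i).$$
Insert these bounds in (5) and integrate out the $y_i$ using (M2):
$$\varphi(3\varepsilon)-2\varepsilon N-C_\varepsilon\|\mathbf q-\mathbf p\|_1\ \le\ \log Z(\mathbf q,W)\ \le\ \varphi(-3\varepsilon)+2\varepsilon N+C_\varepsilon\|\mathbf q-\mathbf p\|_1.$$
By (4), this is (3) with $C\varepsilon$ in place of $\varepsilon$, which suffices. ∎

**Proposition 2.** *There is a continuous function $F(\cdot,W)$ on $[0,\infty)$ such that, for every $\sigma$ as in the Theorem and $p_i=\sigma(i/N)$,*
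$$\lim_{N\to\infty}\frac1N\log Z(\mathbf p,W)=\int_0^1F(\sigma(s),W)\,ds.$$

*Proof.* Take $R\ge\sup\sigma$. For $n>2k$, let
$$F_n(P)=\frac1n\log Z\big((P,\dots,P,0),W\big)$$
be the free energy of an open chain with $n$ sites. By Lemma 1, the $F_n$ are uniformly bounded and equicontinuous on $[0,R]$.

Fix $n$. Set $q_i=\sigma(jn/N)$ if $(j-1)n<i<jn$ for an integer $1\le j\le N/n$, and $q_i=0$ otherwise. Riemann integrability gives $\|\mathbf p-\mathbf q\|_1\le RN/n+o(N)$.

With pressures $\mathbf q$, the matrix splits into $\lfloor N/n\rfloor$ open chains with $n$ sites and fewer than $n$ isolated sites. The partition function factorizes, so
$$\frac1N\log Z(\mathbf q,W)=\frac nN\sum_{j\le N/n}F_n\big(\sigma(jn/N)\big)+O(n/N)\ \longrightarrow\ \int_0^1F_n(\sigma(s))\,ds.$$
By (3), for every $\varepsilon>0$,
$$\limsup_{N\to\infty}\Big|\frac1N\log Z(\mathbf p,W)-\int_0^1F_n(\sigma(s))\,ds\Big|\le\varepsilon+\frac{C_\varepsilon R}n.$$
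The left side therefore tends to $0$ as $n\to\infty$. Hence the sequences $N^{-1}\log Z(\mathbf p,W)$ and $\int_0^1F_n(\sigma(s))\,ds$ both converge, to the same limit.

Taking $\sigma$ constant shows that $F_n$ converges pointwise to a function $F$, which is continuous by equicontinuity. Bounded convergence finishes the proof. ∎

## 3. The free energy of the log-gas

Put
$$Q_N(P,W)=\int_{\mathbb R^N}\prod_{i<j}|x_i-x_j|^{2P/(N-1)}\prod_ie^{-W(x_i)}\,dx_i.$$

**Proposition 3.** *Let $W$ be admissible.*

(a) *For $P\ge0$, $\Phi_{P,W}$ has a unique minimizer $\mu_P$.*

(b) *For $P\ge0$, $N^{-1}\log Q_N(P,W)\to G(P,W)$.*

(c) *For $h\in C_b$, the map $(P,t)\mapsto G(P,W-th)$ is $C^\infty$ on $[0,\infty)\times\mathbb R$. Its $t$-derivative at $t=0$ is $\mu_P(h)$.*

*Proof.* **Passing to the circle.** Let $\mathbb S=\mathbb R/2\pi\mathbb Z$, $x=\tan(\theta/2)$ and $J=dx/d\theta=(1+x^2)/2$. Define
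$$\kappa(\theta)=-\log|1-e^{\mathrm i\theta}|,\qquad w(\theta)=J^{P+1}e^{-W(x)},\qquad\mathcal E(\eta)=\iint\kappa(\theta-\theta')\,d\eta(\theta)\,d\eta(\theta').$$
With $w(\pi)=0$, the weight $w$ is continuous on $\mathbb S$. We identify densities on $\mathbb S$ with measures. The identity $|x-x'|=e^{-\kappa(\theta-\theta')}\sqrt{JJ'}$ gives
$$Q_N=\int_{\mathbb S^N}e^{-\frac P{N-1}\sum_{i\ne j}\kappa(\theta_i-\theta_j)}\prod_iw(\theta_i)\,d\theta_i,\qquad\Phi_{P,W}(\mu)=\int\tau\log\frac\tau w+P\mathcal E(\tau).\tag{6}$$
In the second formula, $\mu$ is any measure with $\Phi_{P,W}(\mu)<\infty$, and $\tau$ is its density in the variable $\theta$.

For $0<r<1$ let
$$\kappa_r(\theta)=-\log|1-re^{\mathrm i\theta}|=\sum_{j\ge1}\frac{r^j}j\cos j\theta,$$
and define $\mathcal E_r$ with $\kappa_r$ in place of $\kappa$. The series shows that $\mathcal E_r(\eta)\ge0$ for every finite signed measure $\eta$. From $|1-re^{\mathrm i\theta}|^2=(1-r)^2+r|1-e^{\mathrm i\theta}|^2$ we get
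$$-\log2\le\kappa_r\le\kappa-\tfrac12\log r.\tag{7}$$
Let $r\uparrow1$. By dominated convergence, $\mathcal E(\eta)\ge0$ whenever this integral converges absolutely, and $\kappa_r\to\kappa$ in $L^1$. In particular $\int\kappa=0$. Also, the operator $Kv=\kappa*v$ is compact on $C(\mathbb S)$, being a norm limit of operators with continuous kernels.

**Proof of (a).** We solve the mean-field equation
$$u=K\rho_u,\qquad\text{where}\quad\rho_u=\frac{we^{-2Pu}}{z_u},\quad z_u=\int we^{-2Pu}.\tag{8}$$
The continuous map $u\mapsto K\rho_u$ preserves the closed convex set
$$\mathcal C=\Big\{u\in C(\mathbb S):\ u\ge-\log2,\ \int u=0\Big\}.$$
On $\mathcal C$ we have $\int|u|\le4\pi\log2$, so Jensen's inequality bounds $z_u$ below by a positive constant. Thus the $\rho_u$ are uniformly bounded, and the image of $\mathcal C$ is relatively compact. Schauder's theorem gives a solution of (8).

Let $u\in C(\mathbb S)$ be any solution. Write $\rho=\rho_u$, $z=z_u$ and $E=\mathcal E(\rho)=\int u\rho$. The corresponding measure on $\mathbb R$ has density comparable to $J^Pe^{-W}$, so $\Phi_{P,W}$ is finite at it. Substituting $w=z\rho e^{2Pu}$ in (6) gives
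$$\Phi_{P,W}(\mu)=\int\tau\log\frac\tau\rho+P\mathcal E(\tau-\rho)-(\log z+PE).\tag{9}$$
The first two terms are nonnegative, and their sum vanishes exactly when $\tau=\rho$. This proves (a), and shows that
$$G(P,W)=\log z+PE.\tag{10}$$

**Proof of (b).** The same substitution in $Q_N$ gives
$$Q_N=e^{NG(P,W)}\int e^{-NPD_N}\,d\rho^{\otimes N},\qquad D_N=\frac1{N(N-1)}\sum_{i\ne j}\kappa(\theta_i-\theta_j)-\frac2N\sum_iu(\theta_i)+E.$$
Under $\rho^{\otimes N}$ the mean of $D_N$ is $E-2E+E=0$. By Jensen's inequality the integral is at least $1$.

For the upper bound, replace $\kappa$ by $\kappa_r$ using (7), restore the diagonal terms, and replace $u$ by $\kappa_r*\rho$. For every configuration this gives
$$D_N\ge\mathcal E_r\Big(\frac1N\sum_i\delta_{\theta_i}-\rho\Big)+\frac12\log r-\frac{2\|\kappa_r\|_\infty}N-3\|\kappa_r*\rho-u\|_\infty.$$
The first term is nonnegative, and $\|\kappa_r*\rho-u\|_\infty\le\|\kappa_r-\kappa\|_1\|\rho\|_\infty$. Letting $N\to\infty$ and then $r\uparrow1$ shows that $D_N\ge-o(1)$ uniformly. So the integral is at most $e^{o(N)}$.

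**Proof of (c).** For the potential $W-th$, the weight is $w=J^{P+1}e^{-W+th}$. Its partial derivatives $(\log J)^ih^jw$ are continuous on $\mathbb S$ and bounded locally uniformly in $(P,t)$, because $e^{-W}$ decays faster than any power of $x$. So $(P,t)\mapsto w$ is smooth with values in $C(\mathbb S)$. It follows that
$$(u,P,t)\longmapsto u-K\rho_u$$
is a smooth map from $C(\mathbb S)\times\mathbb R^2$ to $C(\mathbb S)$. At a solution of (8) with $P\ge0$, its derivative in $u$ is
$$v\longmapsto v+2PK\eta,\qquad\text{where}\quad\eta=(v-\bar v)\rho,\quad\bar v=\int v\rho.$$

This is the identity plus a compact operator. If $v+2PK\eta=0$, integrating against $\eta$ gives
$$\int(v-\bar v)^2\rho+2P\mathcal E(\eta)=0.$$
Both terms are nonnegative, so $\eta=0$, and then $v=-2PK\eta=0$. By the Fredholm alternative the derivative is invertible.

The implicit function theorem now gives solutions of (8) depending smoothly on $(P,t)$ near any point of $[0,\infty)\times\mathbb R$. Since (10) holds for every solution when $P\ge0$, the function $G(P,W-th)$ is smooth.

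Finally, evaluating $\Phi_{P,W-th}$ at $\mu_P$ gives $G(P,W-th)\ge G(P,W)+t\mu_P(h)$, with equality at $t=0$. This identifies the derivative. ∎

## 4. Proof of the Theorem

Existence and uniqueness of $\mu_P$, and smoothness of $P\mapsto\mu_P(f)$, follow from Proposition 3(a) and (c).

**The two free energies.** Let $W_0=x^2/2$. Since $\operatorname{Tr}W_0(L)=\sum_i(a_i^2/2+b_i^2)$, we have $Z(\mathbf p,W_0)=1$. Under $\mathbb P_{\mathbf p,W_0}$ the entries are independent, with $a_i\sim N(0,1)$ and $\sqrt2\,b_i\sim\chi_{2p_i}$.

For $P>0$ take $p_i^*=P(N-i)/(N-1)$. The Dumitriu–Edelman theorem with $\beta=2P/(N-1)$ gives
$$Z(\mathbf p^*,W)=\mathbb E_{\mathbf p^*,W_0}\,e^{-\operatorname{Tr}(W-W_0)(L)}=\frac{Q_N(P,W)}{Q_N(P,W_0)}.$$
The vector $\mathbf p^*$ is at $\ell^1$-distance $P/2$ from the pressures of the profile $s\mapsto P(1-s)$. So (3) and Propositions 2 and 3(b) give
$$\frac1P\int_0^PF(s,W)\,ds=G(P,W)-G(P,W_0).$$
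Since $F$ is continuous, for every $P\ge0$ and every admissible $W$,
$$F(P,W)=\partial_P\big[PG(P,W)-PG(P,W_0)\big].\tag{11}$$

**The LDP.** Now let $p_i=\sigma(i/N)$. For $f\in C_b$,
$$\mathbb E_{\mathbf p,W}\,e^{N\hat\mu_N(f)}=\frac{Z(\mathbf p,W-f)}{Z(\mathbf p,W)}.$$
By Proposition 2 and (11), $N^{-1}$ times the logarithm of this ratio converges to the finite number $\Lambda(f)$ in (1).

Apply Proposition 3(c) to the admissible potential $W-f$. Since $\sigma$ is bounded, we may differentiate under the integral in (1), so $t\mapsto\Lambda(f+th)$ is differentiable for all $f,h\in C_b$. At $f=0$, exchanging $\partial_t$ and $\partial_P$ gives
$$\frac d{dt}\Big|_{t=0}\Lambda(th)=\int_0^1\partial_P\big[P\mu_P(h)\big]_{P=\sigma(s)}\,ds.\tag{12}$$

The sets $\{\mu:\mu(x^{2k})\le M\}$ are compact in $\mathcal P(\mathbb R)$. By Markov's inequality and (2),
$$\mathbb P_{\mathbf p,W}\big(\hat\mu_N(x^{2k})>M\big)\le e^{-cMN/2}\,\frac{Z(\mathbf p,W-\frac c2x^{2k})}{Z(\mathbf p,W)}\le e^{(C-cM/2)N}.$$
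So $\hat\mu_N$ is exponentially tight, and the Gärtner–Ellis theorem proves assertion 1.

**The minimizer.** As the good rate function of an LDP, $I$ attains its minimum value $0$. If $I(\nu)=0$, then $\Lambda(th)\ge t\nu(h)$ for all $t\in\mathbb R$ and $h\in C_b$, with equality at $t=0$. Hence $\nu(h)$ equals the right side of (12), and this determines $\nu$.

Taking $\sigma\equiv P$ shows that $\nu_P=\partial_P(P\mu_P)$ is a probability measure. For general $\sigma$, formula (12) then reads $\nu=\int_0^1\nu_{\sigma(s)}\,ds$. This proves assertion 2.

**Convergence.** Let $\delta>0$. Since $I$ is good and vanishes only at $\nu_\sigma$, its infimum on the closed set $\{\nu:d(\nu,\nu_\sigma)\ge\delta\}$ is positive. By the LDP upper bound, $\mathbb P_{\mathbf p,W}(d(\hat\mu_N,\nu_\sigma)\ge\delta)$ decays exponentially in $N$. The Borel–Cantelli lemma gives almost sure convergence under any coupling of the ensembles, and bounded convergence gives convergence in $L^1$. This proves assertion 3. ∎
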